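\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\lcom}{\lambda^{\mathrm{com}}}
\newcommand{\lind}{\lambda^{\mathrm{ind}}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Cr}{Cr}

\title{The Speed of Common Learning\\ with General Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents observe repeated, correlated private signals about a state. With finite signal spaces, the state is known to become approximate common knowledge at the same exponential rate at which it is learned individually. I determine the rate for general signal spaces, under a mixing condition and a polynomial bound on contagion. It is the smaller of two terms: the Chernoff information, and the Kullback--Leibler divergence multiplied by a contagion exponent computed from a single period. Common learning can thus be exponentially fast and yet arbitrarily slow relative to individual learning. I characterize the worst-case ratio of the two speeds, and hence the signal distributions under which they always coincide.
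\end{abstract}

\section{Introduction}

Agents who wish to coordinate on a state need to know it, and they also need to be confident that the others know it, that the others are confident of this, and so on. Cripps, Ely, Mailath and Samuelson (2008) showed that repeated private signals eventually deliver this \emph{common learning} if signal spaces are finite, and that they may fail to do so otherwise. Frick, Iijima and Ishii (2023) showed that in the finite case common learning is as fast as individual learning. Its exponential rate is the Chernoff information of the worst-informed agent, and correlation across agents plays no role. These results leave open what governs the speed when signal spaces are infinite, as they are for prices, counts and most other data. In particular, if common learning occurs at an exponential rate, must that rate be the individual one?

This paper answers both questions for private signals whose iterated expectations converge geometrically. With two agents, it is enough that the maximal correlation of their signals be below one. The answers depend on \emph{contagion} within a single period. Start from a rare set of signals, add the signals that assign non-negligible probability to another agent's signal lying in the set, and repeat. The \emph{contagion exponent} $\kappa$ is the best power for which a set of probability $s$ always grows to probability $O(s^\kappa)$.

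The main result is a formula for the speed of common learning whenever $\kappa>0$. It reflects two ways in which common belief can fail after $t$ periods. First, an agent may receive many signals that are each slightly misleading. This happens at the Chernoff rate. Second, an agent may receive one signal from which a chain of higher-order beliefs leads to an outlier so misleading that it would outweigh the rest of the sample. Nobody needs to observe the outlier. Its log-likelihood ratio must be about $tD$, where $D$ is a Kullback--Leibler divergence, and contagion discounts this cost by an exponent. I show that the speed is the smaller of the two rates. No combination of the two channels does more harm.

Next, I fix the signal distribution in the true state and vary the distributions in the other states. The worst-case ratio of the speed of common learning to the speed of individual learning is exactly $\kappa$. The conclusion of Frick, Iijima and Ishii therefore holds against every alternative if and only if $\kappa=1$. This is the case for Gaussian signals, but every value in $(0,1)$ also occurs.

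\subsection{Related Literature}

The model is that of Cripps et al.\ (2008), and the closest result is that of Frick et al.\ (2023). Both arguments use contraction properties of a finite Markov chain, applied to empirical distributions. Frick et al.\ also treat a Gaussian example, and they allow public signals, which I do not. Their theorem for finite signals with full support is a special case of Corollary \ref{cor:equal}. To my knowledge, no earlier paper gives a rate for a general class of infinite signal spaces, or an example in which the two rates are positive and different. Other departures from the basic model include communication (Steiner and Stewart, 2011), dependence across periods (Cripps et al., 2013) and networks (Rospuskova, Tamuz and Zhang, 2026).

The paper also builds on the literature on approximate common knowledge (Monderer and Samet, 1989; Kajii and Morris, 1997a). The contagion process is the infection argument of Rubinstein (1989) and Morris, Rob and Shin (1995). Lemma \ref{lem:path} is a version of the critical path theorem of Kajii and Morris (1997b), which bounds contagion for low levels of common belief. The difficulty here is with levels close to one.

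At a technical level, I follow Samet (1998) in treating iterated expectations as Markov operators. The weighted sum in Lemma \ref{lem:horizon} is a standard Lyapunov construction for Markov chains, and the tail condition in Proposition \ref{prop:suff} is the uniform integrability condition from the study of spectral gaps (see Wang, 2014). The new steps are Lemmas \ref{lem:crowd}--\ref{lem:main}, which carry a bound on contagion from one period to $t$ periods.

\section{Examples}\label{sec:ex}

Fix the true state $\theta$. Write $\lind$ for the exponential rate at which the probability that some agent doubts $\theta$ vanishes. Write $\lcom$ for the corresponding rate for common $q$-belief in $\theta$, with $q$ close to one. Formal definitions are in Section \ref{sec:approach}.

\subsection{Gaussian Signals}

Any finite number of agents each observe a finite-dimensional vector in every period. In each state the vectors are jointly Gaussian, with a nonsingular covariance matrix. Means and covariances may depend on the state in any way, provided that each agent's marginal distribution identifies the state.

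\begin{claim}\label{cl:gauss}
With Gaussian signals, $\lcom=\lind$.
\end{claim}

The likelihood ratios here are unbounded, so a single signal can be arbitrarily misleading. But an agent who receives an extreme signal expects the others to receive less extreme ones, and the doubt does not spread.

\subsection{A Star of Finite E-Mail Games}\label{sec:star}

There are two agents and two states. Fix $\beta\ge2$, and consider a tree in which, for each $r\geq1$, a path with $L_r=\lceil\beta r\rceil$ edges leaves the root. In each period an edge is drawn. Agent 1 observes its endpoint at even depth, and agent 2 observes its endpoint at odd depth.

In state $\theta$, the $k$-th edge of path $r$ has probability proportional to $2^{-r-k}$. In state $\theta'$, the edge is drawn in the same way with probability $1/2$. Otherwise it is the last edge of path $r$, where $r$ has probability proportional to $r^{-2}$.

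\begin{claim}\label{cl:star}
In this example $0<\lcom\le(\log2)/(1+\beta)$, while $\lind\to\log2$ as $\beta\to\infty$. If the agents' signals are made independent, keeping their marginal distributions, then $\lcom=\lind$.
\end{claim}

To see why, suppose that $\beta$ is large. Each ordinary signal favors $\theta$ by a factor of two, while a signal at the end of path $r$ favors $\theta'$ by a factor of about $2^{(1+\beta)r}$. One such signal overturns a sample of size $t$ when $r\approx t/(1+\beta)$, and it arrives with probability about $2^{-t}$. But an agent partway along the path assigns probability $1/3$ to the other being farther out. So any signal on that path destroys common $q$-belief for large $q$, and such signals have the much larger probability $2^{-t/(1+\beta)}$.

Unlike in the finite case, then, two information structures with the same marginals can have different speeds of common learning.

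\section{Approach}\label{sec:approach}

\subsection{Preliminaries}

\paragraph{Signals.} There are $n\ge2$ agents and a finite set $\Theta$ of at least two states, with a full-support common prior $p$. Agent $i$'s signals lie in a standard Borel space $X_i$. In state $\theta$, signal profiles are i.i.d.\ across periods with distribution $\mu^\theta$ on $\prod_iX_i$. For each $i$, the marginals $(\mu_i^\theta)_{\theta\in\Theta}$ are distinct and mutually absolutely continuous. After $t$ periods each agent knows only her own \emph{sample} of $t$ signals.

Fix the true state $\theta$ and write $\mu=\mu^\theta$. The symbols $\mathbb P$ and $\E$ refer to this state. Let $H$ be the set of pairs $h=(i,\theta')$ with $\theta'\ne\theta$, write $i(h)=i$, and define
\[
\ell_h=\log\frac{d\mu_i^{\theta'}}{d\mu_i},\qquad C_h=-\log\min_{s\in[0,1]}\E e^{s\ell_h},\qquad D_h=-\E\ell_h .
\]
These are the log-likelihood ratio, the Chernoff information and the Kullback--Leibler divergence. We have $0<C_h<\infty$ and $C_h\le D_h\le\infty$.

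\paragraph{Beliefs.} For $q\in(0,1)$, let $\mathcal B_t^q(F)$ be the event that every agent assigns probability at least $q$ to $F$ after $t$ periods. Common $q$-belief in $\theta$ is the event $\mathcal C_t^q=\bigcap_{k\ge1}(\mathcal B_t^q)^k(\theta)$. I use its fixed-point characterization (Monderer and Samet, 1989; Kajii and Morris, 1997a). Up to null sets, $\mathcal C_t^q$ is the largest product $G=\prod_iG_i$ of sets of samples such that each agent $i$ with a sample in $G_i$ assigns probability at least $q$ to $\theta$ and probability at least $q$ to $G$.

By Chernoff's (1952) theorem, $\mathbb P(\sum_{\tau\le t}\ell_h(x_\tau)>B)=e^{-C_ht+o(t)}$ for every constant $B$. So for every $q$, the event $\mathcal B_t^q(\theta)$ fails with probability $e^{-\lind t+o(t)}$, where $\lind=\min_hC_h$.

\begin{definition}
The \emph{speed of common learning} is $\lcom=\inf_{q<1}\lambda^q$, where
\[
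\lambda^q=\liminf_{t\to\infty}-\frac1t\log\bigl(1-\mathbb P(\mathcal C_t^q)\bigr).
\]
\end{definition}

The rate $\lambda^q$ is nonincreasing in $q$ and is at most $\lind$.

\subsection{Restriction on Dependence}

For $i\ne j$, fix a regular conditional distribution $T_{ij}$ of agent $j$'s signal given agent $i$'s under $\mu$. I also regard it as an operator, $T_{ij}u=\E[u(x_j)\mid x_i]$. A \emph{chain} of length $m$ from $i_0$ to $i_m$ is a sequence of agents $w=(i_0,\dots,i_m)$ in which consecutive agents differ. Its iterated expectation operator is $T_w=T_{i_0i_1}\cdots T_{i_{m-1}i_m}$.

\begin{assumption}[Mixing]\label{ass:mix}
There are $c_0,c_1>0$ such that, for all agents $i,j$, all $m\ge1$ and all measurable $u:X_j\to[0,1]$,
\[
\E\max_w|T_wu-\E u|\le c_0e^{-c_1m},
\]
where $w$ ranges over the chains of length $m$ from $i$ to $j$, and an empty maximum is zero.
\end{assumption}

That is, higher-order expectations approach the prior expectation at a geometric rate. This rules out any nontrivial part of the signals being observed in common.

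\subsection{Contagion Exponents}

A \emph{family} is a tuple $A=(A_1,\dots,A_n)$ of measurable sets $A_i\subseteq X_i$. Its \emph{mass} is $|A|=\sum_i\mu_i(A_i)$, and set operations are taken agent by agent. For $\delta>0$, say that $A$ is \emph{$\delta$-closed} if
\[
T_{ij}\one_{A_j}(x)\le\delta\qquad\text{for all } i\ne j\text{ and all }x\notin A_i .
\]
The smallest $\delta$-closed family containing $A$ is its closure $\cl_\delta A$. It is the union of the \emph{stages} obtained by repeatedly adding all signals that violate the inequality.

For $h\in H$ and $z\ge0$, let $A^h(z)$ be the family that consists of agent $i(h)$'s signals with $\ell_h\ge z$, and is empty for the other agents.

\begin{definition}
The \emph{contagion exponent} $\kappa$ is the supremum of those $a\in[0,1]$ such that, for every $\delta\in(0,1)$, there is a constant $c$ with
\[
|\cl_\delta A|\le c\,|A|^a\qquad\text{for all families }A.
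\]
The \emph{outlier exponent} $\kappa_h\in[0,\infty]$ is the supremum of those $a\ge0$ such that, for every $\delta\in(0,1)$, there is a constant $c$ with
\[
|\cl_\delta A^h(z)|\le c\,e^{-az}\qquad\text{for all }z\ge0.
\]
\end{definition}

Both exponents concern a single period. Since $\E e^{\ell_h}=1$, Markov's inequality gives $|A^h(z)|\le e^{-z}$, so $\kappa_h\ge\kappa$.

The next result gives primitive conditions. Let $\rho$ be the largest maximal correlation between two agents' signals, that is, the largest $L^2$ norm of any $T_{ij}$ on mean-zero functions. Say that signals are \emph{tail independent} if
\[
\omega(s):=\sup\bigl\{\|\one_ST_{ij}u\|_2:\ i\ne j,\ \|u\|_2\le1,\ \mu_i(S)\le s\bigr\}\to0\quad\text{as }s\to0.
\]

\begin{proposition}\label{prop:suff}\leavevmode
\begin{itemize}
\item[(a)] Assumption \ref{ass:mix} holds if $(n-1)\rho^2<1$. With two agents, $\rho<1$ suffices.
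\item[(b)] If $\rho<1$ and signals are tail independent, then Assumption \ref{ass:mix} holds and $\kappa=1$.
\item[(c)] The hypotheses of (b) hold if every pair of agents' signals has a strictly positive, square-integrable density with respect to the product of its marginals.
\end{itemize}
\end{proposition}

\section{Asymptotic Results}\label{sec:results}

\subsection{The Speed of Common Learning}

\begin{theorem}\label{thm:speed}
Suppose Assumption \ref{ass:mix} holds and $\kappa>0$. Then
\[
\lcom=\min_{h\in H}\ \min\{C_h,\ \kappa_hD_h\}.
\]
\end{theorem}

In particular, common learning occurs and is exponentially fast. The two terms correspond to the two channels described in the introduction. One might expect a mixture of them, a moderately misleading sample together with a moderate outlier, to be more damaging than either. But contagion needs on the order of $t$ steps to raise a probability by an exponential factor. Over that many steps of higher-order reasoning, any deviation that is spread over many signals is forgotten. The outliers must then overturn the typical evidence $tD_h$ by themselves.

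The main difficulty in the proof is that contagion in a sample is not the sum of contagion in its periods. Many signals can each come close to spreading doubt, and succeed jointly. Preventing this requires control of the number of such signals, and that event has its own contagion. Lemma \ref{lem:crowd} ends the regress with a fixed-point construction.

If $\E e^{s\ell_h}<\infty$, then $|A^h(z)|=O(e^{-sz})$, so $\kappa_h\ge s\kappa$. Since $D_h\ge C_h$, we obtain the following.

\begin{corollary}\label{cor:equal}
Suppose Assumption \ref{ass:mix} holds, $\kappa>0$, and $\E e^{\ell_h/\kappa}<\infty$ for every $h$. Then $\lambda^q=\lind$ for every $q$. The moment condition holds if likelihood ratios are bounded above, and it always holds if $\kappa=1$.
\end{corollary}

\subsection{The Worst-Case Cost of Higher-Order Uncertainty}

I now ask which distributions $\mu$ make the two speeds coincide regardless of the alternatives. Say that an information structure \emph{extends} $\mu$ if it satisfies the conditions of Section \ref{sec:approach} and has $\mu^\theta=\mu$.

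\begin{theorem}\label{thm:ratio}
Suppose $\mu$ satisfies Assumption \ref{ass:mix} and none of its marginals is a point mass. Then the infimum of $\lcom/\lind$ over all information structures that extend $\mu$ is equal to $\kappa$. In particular, $\lcom=\lind$ in every such structure if and only if $\kappa=1$.
\end{theorem}

This theorem includes the case $\kappa=0$, in which no positive fraction of the individual speed can be guaranteed. The example of Section \ref{sec:star} has $\kappa=1/(1+\beta)$. The computation of $\kappa$ is valid for all $\beta>0$, so every value in $(0,1)$ occurs.

\section{Extensions}

\paragraph{Coordination.} Suppose that after $t$ periods each agent decides whether to invest. Investing pays $1-q$ if the state is $\theta$ and all others invest, and $-q$ otherwise. Not investing pays zero. In any equilibrium, the event that all invest is contained in $\mathcal C_t^q$, and in the largest equilibrium it contains $\mathcal C_t^{(1+q)/2}$. The rate at which coordination failure vanishes in the largest equilibrium thus lies between $\lambda^{(1+q)/2}$ and $\lambda^q$. Theorem \ref{thm:speed} gives its limit as $q\to1$.

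\paragraph{Cases Not Covered.} The upper bounds on $\lcom$ in Proposition \ref{prop:upper} require no restriction on dependence, but the matching lower bound does. I do not treat signals with a commonly observed component. With three or more agents, I do not know whether $\rho<1$ can replace Assumption \ref{ass:mix}. When $\kappa=0$, I determine the worst-case ratio but not the speed in each structure. The formula in Theorem \ref{thm:speed} is not claimed in that case.

\section{Conclusion}

With finite signal spaces, the speed of common learning depends only on each agent's marginal information. With general signal spaces it depends on one more feature: how far doubt can spread from a single misleading observation. Under the conditions of this paper, that feature is summarized by exponents of the one-period distribution, and these determine both the speed of common learning and the worst-case cost of higher-order uncertainty.

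\appendix
\bigskip
\begin{center}{\Large Appendix}\end{center}

Two facts are used throughout. The union of a $\delta$-closed family and a $\delta'$-closed family is $(\delta+\delta')$-closed. An increasing union of $\delta$-closed families is $\delta$-closed, by monotone convergence.

\section{Proofs for Sections \ref{sec:ex} and \ref{sec:approach}}

\subsection{Proof of Proposition \ref{prop:suff}}

(a) There are at most $(n-1)^m$ chains, and $\|T_wu-\E u\|_2\le\rho^m$ for each. Bounding the maximum by the root of the sum of squares gives the bound $((n-1)\rho^2)^{m/2}$.

(b) I first show that $\kappa=1$. For a family $A$, the set $S=\{T_{ij}\one_{A_j}>\delta\}$ has $\mu_i(S)\le|A|/\delta$. Hence
\[
\delta^2\mu_i(S)\le\|\one_ST_{ij}\one_{A_j}\|_2^2\le\omega(|A|/\delta)^2|A|.
\]
The stages $A^r$ of the closure of $A^0$ therefore satisfy
\[
|A^{r+1}|\le|A^0|+n^2\delta^{-2}\omega(|A^r|/\delta)^2|A^r|.
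\]
Choose $s_0>0$ with $n^2\delta^{-2}\omega(2s_0/\delta)^2\le1/2$. If $|A^0|\le s_0$, induction gives $|\cl_\delta A^0|\le2|A^0|$. Otherwise $|\cl_\delta A^0|\le n\le(n/s_0)|A^0|$.

For mixing, choose $s>0$ with $\omega(s)\le1/(2n)$ and put $R=s^{-1/2}$. For $v\ge0$ in $L^2$, the set $\{T_{ij}v>R\|v\|_2\}$ has measure at most $s$. So $T_{ij}v\le R\|v\|_2+v'$ for some $v'\ge0$ with $\|v'\|_2\le\|v\|_2/(2n)$. Iterating along a chain $w'$ of length $m'$ gives
\[
T_{w'}v\le2R\|v\|_2+v'',\qquad v''\ge0,\qquad \|v''\|_2\le(2n)^{-m'}\|v\|_2 .
\]
Fix $\zeta>0$ with $(2n)^\zeta<2$. Split a chain $w$ of length $m$ into its last $m''=\lfloor\zeta m\rfloor$ steps, $w''$, and the initial part $w'$. Apply the display to $v=|T_{w''}u-\E u|$, whose norm is at most $\rho^{m''}$. Summing the remainders $v''$ over at most $n^m$ chains,
\[
\E\max_w|T_wu-\E u|\le2R\rho^{m''}+n^m(2n)^{-(m-m'')}\le2R\rho^{m''}+\bigl((2n)^\zeta/2\bigr)^m .
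\]
This decays geometrically.

(c) Each $T_{ij}$ is Hilbert--Schmidt, hence compact. The image of the unit ball is then uniformly square-integrable, which is tail independence. The norm on mean-zero functions is attained. If it were one, some nonconstant $u,v$ would satisfy $u(x_j)=v(x_i)$ almost surely. Since the density is positive, this would also hold under the product of the marginals, which is impossible. \qed

\subsection{Proof of Claim \ref{cl:gauss}}

The density of a nonsingular Gaussian pair with respect to the product of its marginals is positive. Its squared $L^2$ norm is $\prod_l(1-\rho_l^2)^{-1}<\infty$, where the $\rho_l$ are the canonical correlations. Apply Proposition \ref{prop:suff} and Corollary \ref{cor:equal}. \qed

\subsection{Proof of Claim \ref{cl:star}}

\emph{Mixing.} Let $u$ and $v$ be functions of the two agents' signals. Together they define a function $f$ on the vertices. Let $f_0$ be its value at the root. On a given path, let $f_k$ be its value at depth $k$ and let $\Delta_k=f_k-f_{k-1}$. By Cauchy--Schwarz,
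\[
(f_k-f_0)^2\le4\sum_{l\le k}2^{(k-l)/2}\Delta_l^2 .
\]
The vertex at depth $k$ has probability at most $2\cdot2^{-(k-l)}$ times that of edge $l$. Summing over vertices gives $\operatorname{Var}u+\operatorname{Var}v\le32\,\E(u-v)^2$. Taking $u,v$ with mean zero and variance one shows that $\rho\le31/32$, so Assumption \ref{ass:mix} holds.

\emph{Exponents.} If $\delta<1/3$, the closure of any non-root vertex on path $r$ contains the first vertex of that path, whose mass is of order $2^{-r}$. The last vertex has mass of order $2^{-(1+\beta)r}$. So $\kappa\le1/(1+\beta)$.

Conversely, a family of small mass $s>0$ lies in the union of the paths $r\ge R$, root excluded, for some $R$ with $2^{-R}=O(s^{1/(1+\beta)})$. This union has mass $O(2^{-R})$. It is $\delta$-closed when $R$ is large, because the root is the only outside vertex adjacent to it. Thus $\kappa=1/(1+\beta)$.

Each agent observes one endpoint $v_r$ of the last edge of path $r$. There $\ell_h(v_r)=(1+\beta)r\log2-O(\log r)$, and at all of her other signals $\ell_h=-\log2$. The first observation about closures then gives $\kappa_h\le1/(1+\beta)$. Since $D_h\le\log2$, Theorem \ref{thm:speed} gives $0<\lcom\le(\log2)/(1+\beta)$.

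\emph{Individual speed.} For $s\in(0,1)$,
\[
\E e^{s\ell_h}\le2^{-s}+\sum_r\mu_{i(h)}(v_r)^{1-s},
\]
and the sum vanishes as $\beta\to\infty$. Since $C_h\le D_h\le\log2$, it follows that $C_h\to\log2$. The statement about independent signals follows from Proposition \ref{prop:suff}(c) and Corollary \ref{cor:equal}. \qed

\section{Proofs for Main Results (Section \ref{sec:results})}

Bold letters denote objects defined on samples. Given agent $i$'s sample $\bx=(x_1,\dots,x_t)$, agent $j$'s sample has distribution $\bT_{ij}(\bx,\cdot)=\bigotimes_\tau T_{ij}(x_\tau,\cdot)$ in state $\theta$. Likewise, $\bT_w$ is the product of the kernels $T_w$. Families of samples, their masses and their closures are defined as before. For a family $A$, the expression $T_w\one_A$ refers to the component of $A$ belonging to the last agent in $w$, and similarly for samples.

\subsection{Proof of Theorem \ref{thm:speed}: Lower Bound}

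Throughout this subsection, Assumption \ref{ass:mix} holds and $\kappa>0$. Fix $\epsilon\in(0,1)$ and put $\gamma=\log(n/\epsilon)$. For a one-period family $E$, define:
\begin{itemize}
\item $\Cr_k(E)$, the family of samples in which at least $k$ signals belong to $E$;
\item $\partial E$, the one-period family with $(\partial E)_i=\{x:\ T_{ij}\one_{E_j}(x)>\epsilon/t\text{ for some }j\ne i\}$.
\end{itemize}
The union bound and Markov's inequality give
\begin{equation}\label{eq:masses}
|\Cr_k(E)|\le(t|E|)^k,\qquad|\partial E|\le(nt/\epsilon)|E| .
\end{equation}

The first lemma confines contagion for $m$ steps.

\begin{lemma}\label{lem:horizon}
For every family $\bS$ of samples and every $m\ge1$, there is a family $\bV\supseteq\bS$ with $|\bV|\le e^{\gamma m}|\bS|$ and the following property. If $\bx\notin\bV_i$, and $\bT_w\one_\bS(\bx)\le e^{-\gamma m}$ for every chain $w$ of length $m$ from $i$, then $\bT_{ij}\one_{\bV_j}(\bx)\le2\epsilon$ for all $j\ne i$.
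\end{lemma}

\begin{proof}
Let $W_i^r$ be the set of chains of length $r$ from $i$, and define
\[
U_i=\sum_{r=0}^{m-1}\epsilon^{-r}\sum_{w\in W_i^r}\bT_w\one_\bS,\qquad\bV_i=\{U_i\ge1\}.
\]
The term $r=0$ is $\one_{\bS_i}$, so $\bV\supseteq\bS$. Moreover,
\[
|\bV|\le\sum_i\E U_i=\sum_{r<m}\Bigl(\frac{n-1}{\epsilon}\Bigr)^r|\bS|\le e^{\gamma m}|\bS|.
\]
Under the stated conditions on $\bx$,
\[
\bT_{ij}\one_{\bV_j}(\bx)\le\bT_{ij}U_j(\bx)\le\epsilon U_i(\bx)+\epsilon^{1-m}\sum_{w\in W_i^m}\bT_w\one_\bS(\bx)\le2\epsilon.\qedhere
\]
\end{proof}

The next lemma shows that seeing many rare signals remains a rare event under contagion of any length.

\begin{lemma}\label{lem:crowd}
For all $b,\lambda>0$ there is an integer $k\geq 1$ with the following property. For all large $t$ and every one-period family $E$ with $|E|\le e^{-bt}$, the family $\Cr_k(E)$ is contained in a $4\epsilon$-closed family of mass at most $e^{-\lambda t}$.
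\end{lemma}

\begin{proof}
Fix $a\in(0,\kappa)$. Choose $M$, and then $k$, so that
\[
a(c_1M-b)>\lambda+b,\qquad bk>\gamma M+\lambda .
\]
Let $m=\lceil Mt\rceil$. For a one-period family $F$, define
\[
\sigma(F)_i=\{x:\ T_w\one_F(x)>3e^{-bt}\text{ for some }w\in W_i^m\},\qquad Z(F)=\cl_{\epsilon/k}\sigma(F).
\]
Suppose $|F|\le2e^{-bt}$. Assumption \ref{ass:mix} and Markov's inequality give $|\sigma(F)|\le n^2c_0e^{-(c_1M-b)t}$. Since $a<\kappa$, it follows from the choice of $M$ and from (\ref{eq:masses}) that
\begin{equation}\label{eq:Z}
|Z(F)|\le e^{-(\lambda+b)t},\qquad|\partial Z(F)|\le e^{-bt},
\end{equation}
for all $t$ above a threshold that does not depend on $F$.

Set $F^0=E$ and $F^{r+1}=E\cup\partial Z(F^r)$. This sequence is increasing, and $|F^r|\le2e^{-bt}$ for all $r$ by (\ref{eq:Z}). Let $F=\bigcup_rF^r$ and $Z=Z(F)$. The operations $\sigma$, $\cl_{\epsilon/k}$ and $\partial$ commute with increasing unions. Hence
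\[
E\cup\partial Z\subseteq F,\qquad|F|\le2e^{-bt}.
\]

Apply Lemma \ref{lem:horizon} to $\bS=\Cr_k(F)$ to obtain $\bV$, and let $\mathbf Y=\Cr_1(Z)$. Then $\bV\supseteq\Cr_k(E)$, and for large $t$,
\[
|\bV\cup\mathbf Y|\le e^{\gamma m}(2te^{-bt})^k+te^{-(\lambda+b)t}\le e^{-\lambda t}.
\]

It remains to show that $\bV\cup\mathbf Y$ is $4\epsilon$-closed. Take $\bx\notin\bV_i\cup\mathbf Y_i$ and $j\ne i$. No signal of $\bx$ lies in $Z_i$, so none lies in $\sigma(F)_i$. For every $w\in W_i^m$ and large $t$, we therefore have
\[
\bT_w\one_\bS(\bx)\le(3te^{-bt})^k\le e^{-\gamma m}.
\]
By Lemma \ref{lem:horizon}, $\bT_{ij}\one_{\bV_j}(\bx)\le2\epsilon$.

Next, $\bx\notin\bS_i$ and $\partial Z\subseteq F$, so fewer than $k$ signals of $\bx$ lie in $(\partial Z)_i$. Each of these has $T_{ij}\one_{Z_j}(x_\tau)\le\epsilon/k$, because $Z$ is $(\epsilon/k)$-closed and $x_\tau\notin Z_i$. Each of the others has $T_{ij}\one_{Z_j}(x_\tau)\le\epsilon/t$. Thus $\bT_{ij}\one_{\mathbf Y_j}(\bx)\le2\epsilon$.
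\end{proof}

I now control contagion from a bounded number of outliers. Let $\mathbf O(h,k,d')$ be the family of agent $i(h)$'s samples for which $\sum_{\tau\in J}\ell_h(x_\tau)>d't$ for some set $J$ of at most $k$ periods. It is empty for the other agents.

\begin{lemma}\label{lem:outlier}
Let $0<a<\kappa_h$, $0<d<d'$, $0<\lambda<ad$ and $k\ge1$. For all large $t$, the family $\mathbf O(h,k,d')$ is contained in a $6\epsilon$-closed family of mass at most $2e^{-\lambda t}$.
\end{lemma}

\begin{proof}
Put $\eta=(d'-d)/k$ and $R=\lfloor d/\eta\rfloor+1$, so that $(R-1)\eta\le d<R\eta$. Let $k'$ be the integer given by Lemma \ref{lem:crowd} for $b=a\eta/2$ and $\lambda$. For $r=1,\dots,R$, define
\[
Z^r=\cl_{\epsilon/k'}A^h(r\eta t).
\]
These families decrease in $r$, and $|Z^r|\le ce^{-ar\eta t}$ for some $c\ge1$ independent of $t$. Let $N_i(x)$ be the number of $r\le R$ with $x\in Z^r_i$, and let
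\[
\mathbf W_i=\Bigl\{\bx:\ \sum_\tau N_i(x_\tau)\ge R\Bigr\}.
\]

First, $\mathbf W$ contains $\mathbf O(h,k,d')$. Indeed, if $i=i(h)$ and $\bx\notin\mathbf W_i$, then $N_i(x_\tau)<R$, and so $\ell_h(x_\tau)<(N_i(x_\tau)+1)\eta t$, for every $\tau$. The sum over any $k$ or fewer periods is then at most $(R-1+k)\eta t\le d't$.

Second, if $\bx\in\mathbf W_i$, there are positive integers $r_1,\dots,r_v$ summing to $R$ and distinct periods $\tau_1,\dots,\tau_v$ with $x_{\tau_l}\in Z_i^{r_l}$ for every $l$. So for large $t$,
\[
|\mathbf W|\le n(2ct)^Re^{-aR\eta t}\le e^{-\lambda t}.
\]

Third, (\ref{eq:masses}) gives $|\partial Z^1|\le e^{-bt}$ for large $t$. By Lemma \ref{lem:crowd}, $\Cr_{k'}(\partial Z^1)$ is contained in a $4\epsilon$-closed family $\mathbf K$ of mass at most $e^{-\lambda t}$.

Take $\bx\notin\mathbf W_i\cup\mathbf K_i$. Agent $j$'s sample $\mathbf y$ can lie in $\mathbf W_j$ only if $N_j(y_\tau)>N_i(x_\tau)$ for some $\tau$. For each $\tau$ this has conditional probability at most $\epsilon/k'$, since every $Z^r$ is $(\epsilon/k')$-closed. It also requires $y_\tau\in Z_j^1$, so it has probability at most $\epsilon/t$ unless $x_\tau\in(\partial Z^1)_i$. There are fewer than $k'$ such periods. Hence $\bT_{ij}\one_{\mathbf W_j}(\bx)\le2\epsilon$, and $\mathbf W\cup\mathbf K$ is $6\epsilon$-closed.
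\end{proof}

For $B>0$, let $\mathbf M^h$ be the family of agent $i(h)$'s samples with $\sum_\tau\ell_h(x_\tau)\ge-B$. These are the samples that fail to reject the alternative decisively.

\begin{lemma}\label{lem:main}
Let $0<\lambda<\min\{C_h,\kappa_hD_h\}$. For all large $t$, the family $\mathbf M^h$ is contained in a $12\epsilon$-closed family of mass at most $4e^{-\lambda t}$.
\end{lemma}

\begin{proof}
Write $\ell=\ell_h$. Choose $0<a<\kappa_h$ and $0<d<d'<d''<D_h$ with $ad>\lambda$. As $s\downarrow0$, the quantity $(\E e^{s\ell}-1)/s$ decreases to $-D_h$. So we may fix $s\in(0,1)$ with
\[
\E e^{s\ell}<e^{-sd''},\qquad\frac{c_1}{2}\Bigl(\frac1s-1\Bigr)\ge\log n+\frac{c_1}2 .
\]
Choose $\alpha>0$ with $\alpha\gamma<\min\{C_h-\lambda,\ s(d''-d')\}$, and let $m=\lceil\alpha t\rceil$.

\emph{Step 1: Few signals remain misleading after $m$ steps.} Let $E_i$ be the set of signals $x$ such that $T_we^{s\ell}(x)>e^{-sd''}$ for some chain $w$ of length $m$ from $i$ to $i(h)$. Put $Q=e^{c_1m/2}$, and write $e^{s\ell}=u+v$ with $u=\min\{e^{s\ell},Q\}$. Then $0\le v\le e^{\ell}Q^{1-1/s}$, so $\E v\le Q^{1-1/s}$. We have
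\[
T_we^{s\ell}-\E e^{s\ell}\le|T_wu-\E u|+T_wv .
\]
By Assumption \ref{ass:mix}, applied to $u/Q$, the expected maximum of the right side over $w$ is at most
\[
c_0Qe^{-c_1m}+n^mQ^{1-1/s}\le(c_0+1)e^{-c_1m/2}.
\]
Markov's inequality now gives $|E|\le e^{-bt}$ for large $t$, where $b=c_1\alpha/3$.

Let $k$ be given by Lemma \ref{lem:crowd} for $b$ and $\lambda$, and let $\mathbf K\supseteq\Cr_k(E)$ be the resulting $4\epsilon$-closed family. For this $k$, let $\mathbf K'\supseteq\mathbf O(h,k,d')$ be the $6\epsilon$-closed family from Lemma \ref{lem:outlier}.

\emph{Step 2: The remaining misleading samples do not spread.} Let $\bS=\mathbf M^h\setminus\mathbf O(h,k,d')$. The Chernoff bound gives $|\bS|\le e^{B-C_ht}$. Apply Lemma \ref{lem:horizon} to obtain $\bV$. Since $\alpha\gamma<C_h-\lambda$, we have $|\bV|\le e^{-\lambda t}$ for large $t$.

Take $\bx\notin\bV_i\cup\mathbf K_i$, and let $J$ be the set of periods with $x_\tau\in E_i$, so that $|J|<k$. Every sample $\mathbf y\in\bS_{i(h)}$ satisfies $\sum_{\tau\in J}\ell(y_\tau)\le d't$, and therefore
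\[
\sum_{\tau\notin J}\ell(y_\tau)\ge-B-d't .
\]
Let $w$ be a chain of length $m$ from $i$ to $i(h)$. The signals $y_\tau$ are independent under $\bT_w(\bx,\cdot)$. By Markov's inequality and the definition of $E_i$,
\[
\bT_w\one_\bS(\bx)\le e^{s(B+d't)}e^{-sd''(t-k)}\le e^{-\gamma m}
\]
for large $t$, using $\alpha\gamma<s(d''-d')$. For chains that end at any other agent, the left side is zero. Lemma \ref{lem:horizon} gives $\bT_{ij}\one_{\bV_j}(\bx)\le2\epsilon$ for all $j\ne i$.

So $\bV\cup\mathbf K\cup\mathbf K'$ is $12\epsilon$-closed. It contains $\mathbf M^h$ and has mass at most $4e^{-\lambda t}$.
\end{proof}

Now fix $q\in(0,1)$ and $0<\lambda<\min_h\min\{C_h,\kappa_hD_h\}$. Put $\delta=(1-q)/n$ and $\epsilon=\delta/(12|H|)$, and choose $B>0$ with $e^{-B}/p(\theta)\le\delta$. By Lemma \ref{lem:main}, for large $t$ there is a $\delta$-closed family $\mathbf F$ that contains every $\mathbf M^h$ and has mass at most $4|H|e^{-\lambda t}$.

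An agent whose sample lies outside $\mathbf F$ assigns probability at least $1-\delta$ to $\theta$. Conditional on $\theta$, she assigns probability at least $1-(n-1)\delta$ to all other samples lying outside $\mathbf F$. The joint event thus has probability at least $1-n\delta=q$. By the fixed-point characterization, $\prod_i\mathbf F_i^c\subseteq\mathcal C_t^q$ up to a null set. Hence $\lambda^q\ge\lambda$, which proves the lower bound. \qed

\subsection{Proof of Theorem \ref{thm:speed}: Upper Bound}

Put $\pi=1/(2n)$. The following version of the critical path theorem of Kajii and Morris (1997b) is proved here for completeness.

\begin{lemma}\label{lem:path}
For any family $\bS$ of samples, the probability that some agent's sample lies in $\cl_{1-\pi}\bS$ is at most $2|\bS|$.
\end{lemma}

\begin{proof}
Let an agent's \emph{rank} be the first stage of the closure that contains her sample. It is zero on $\bS$ and infinite outside the closure. Let $\Omega$ be the event that some rank is finite. An agent with finite positive rank assigns probability more than $1-\pi$ to some other agent having a smaller rank. So the probability that her rank is finite, positive and minimal among all agents is at most $\pi\mathbb P(\Omega)$. On $\Omega$, either some rank is zero or some agent has this property. Thus $\mathbb P(\Omega)\le|\bS|+n\pi\mathbb P(\Omega)$.
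\end{proof}

\begin{proposition}\label{prop:upper}
In every information structure, $\lcom\le C_h$ for all $h$. Moreover, $\lcom\le\kappa_hD_h$ whenever $\kappa_h$ and $D_h$ are finite.
\end{proposition}

\begin{proof}
The first bound holds because $\lcom\le\lind$. For the second, let $h=(i,\theta')$, and fix $a>\kappa_h$ and $d>D_h$. By the definition of $\kappa_h$, there are $\delta\in(0,1)$ and arbitrarily large $z$ with $|\cl_\delta A^h(z)|\ge e^{-az}$. Taking $t=\lfloor z/d\rfloor$, we obtain infinitely many $t$ for which
\begin{equation}\label{eq:big}
Z:=\cl_\delta A^h(dt)\quad\text{satisfies}\quad|Z|\ge e^{-ad(t+1)}.
\end{equation}

Choose $q$ with $(1-q)/q\le\delta\pi$, and write $\mathcal C_t^q=\prod_j\mathbf F_j^c$ as in the fixed-point characterization. An agent with a sample outside $\mathbf F$ assigns probability at least $q$ to $\theta$, and at most $1-q$ to any other given agent's sample lying in $\mathbf F$. So $\mathbf F$ is $\delta\pi$-closed. By Bayes' rule, $\mathbf F_i$ contains all samples with
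\[
\sum_{\tau\le t}\ell_h(x_\tau)>B:=\log\frac{p(\theta)(1-q)}{p(\theta')q}.
\]
(Both statements hold up to null sets. They can be made exact by adding countably many null sets to $\mathbf F$.)

Now consider periods $2,\dots,t$ alone. Let $\bS$ be the family of agent $i$'s samples from these periods with $\sum_{\tau\ge2}\ell_h(x_\tau)\le B-dt$. Since $d>D_h$, the law of large numbers gives $|\bS|\to0$. Let $\mathbf G$ be the complement of $\cl_{1-\pi}\bS$. By Lemma \ref{lem:path}, each $\mathbf G_j$ has probability at least $1/2$ for large $t$. By construction, $\bT_{jj'}\one_{\mathbf G_{j'}}\ge\pi$ on $\mathbf G_j$ for all $j'\neq j$.

I claim that $Z_j\times\mathbf G_j\subseteq\mathbf F_j$ for every $j$, where the first factor refers to period 1. Let $Z^r$ denote the stages of $Z$. A sample in $Z_i^0\times\mathbf G_i$ has total log-likelihood ratio above $B$, so the inclusion holds at stage zero. Suppose it holds at stage $r$, and let $x$ enter $Z_j$ at stage $r+1$. For some $j'\ne j$, every sample in $\{x\}\times\mathbf G_j$ assigns probability more than $\delta\pi$ to $Z^r_{j'}\times\mathbf G_{j'}\subseteq\mathbf F_{j'}$. Since $\mathbf F$ is $\delta\pi$-closed, that sample lies in $\mathbf F_j$. This proves the claim.

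It follows that $1-\mathbb P(\mathcal C_t^q)\ge|Z|/(2n)$ for large $t$. By (\ref{eq:big}), $\lambda^q\le ad$. Let $a\downarrow\kappa_h$ and $d\downarrow D_h$.
\end{proof}

Under the hypotheses of Theorem \ref{thm:speed} we have $\kappa_h>0$, so $\kappa_hD_h=\infty$ if either factor is infinite. The upper bound in the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:ratio}}

If $\kappa>0$, then Theorem \ref{thm:speed} and the inequalities $\kappa_h\ge\kappa$ and $D_h\ge C_h$ give $\kappa\le\lcom/\lind\le1$ in every structure that extends $\mu$. These bounds are trivial if $\kappa=0$. Some extension exists because no marginal is a point mass, so the case $\kappa=1$ is complete.

Suppose $\kappa<1$, and fix $a\in(\kappa,1)$ and $\eta\in(0,1/2)$. There are $\delta\in(0,1)$ and families $A^r$ of positive mass with $|\cl_\delta A^r|/|A^r|^a\to\infty$. Since all masses are at most $n$, we have $|A^r|\to0$.

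Identify a subset of $X_i$ with the family that is empty for the other agents. The union of the $n$ families $\cl_{\delta/n}A^r_i$ is $\delta$-closed, so it contains $\cl_\delta A^r$. Passing to a subsequence, we find one agent $i$ and sets $E_r\subseteq X_i$ such that
\[
0<m_r:=\mu_i(E_r)\to0,\qquad|\cl_{\delta/n}E_r|\ge m_r^a .
\]

I now construct a second state $\theta'$. For each $j\ne i$, choose any $\mu_j^{\theta'}\ne\mu_j$ that is equivalent to $\mu_j$. Choose $b\in(0,1)$ with $\log(1/b)\le C_{(j,\theta')}$ for all $j\ne i$. Passing to a further subsequence, assume that
\[
m_r\le e^{-r^2},\qquad\sum_{r\geq1}m_r^\eta\le b^{1-2\eta}-b^{1-\eta}.
\]
Let $\mu_i^{\theta'}$ have density
\[
L=b+(1-b)\sum_{r\ge1}2^{-r}\,\frac{\one_{E_r}}{m_r}
\]
with respect to $\mu_i$, and let $\mu^{\theta'}$ be the product of these marginals. Write $h=(i,\theta')$.

Since $L\ge b$, we have $D_h\le\log(1/b)$. By subadditivity of $y\mapsto y^{1-\eta}$,
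\[
\E L^{1-\eta}\le b^{1-\eta}+\sum_rm_r^\eta\le b^{1-2\eta}.
\]
So $C_h\ge(1-2\eta)\log(1/b)$. In particular $\mu_i^{\theta'}\ne\mu_i$, and $\lind\ge(1-2\eta)\log(1/b)$.

On $E_r$ we have $\ell_h\ge z_r:=\log\bigl((1-b)2^{-r}/m_r\bigr)$, and $z_r/\log(1/m_r)\to1$. Therefore
\[
|\cl_{\delta/n}A^h(z_r)|\ge m_r^a=e^{-(a+o(1))z_r},
\]
which shows that $\kappa_h\le a$. Proposition \ref{prop:upper} gives $\lcom\le a\log(1/b)$. Hence $\lcom/\lind\le a/(1-2\eta)$. Let $a\downarrow\kappa$ and $\eta\downarrow0$. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=1pt}
\item Chernoff, H. (1952): ``A Measure of Asymptotic Efficiency for Tests of a Hypothesis Based on the Sum of Observations,'' \emph{Annals of Mathematical Statistics}, 23, 493--507.
\item Cripps, M. W., J. C. Ely, G. J. Mailath and L. Samuelson (2008): ``Common Learning,'' \emph{Econometrica}, 76, 909--933.
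\item Cripps, M. W., J. C. Ely, G. J. Mailath and L. Samuelson (2013): ``Common Learning with Intertemporal Dependence,'' \emph{International Journal of Game Theory}, 42, 55--98.
\item Frick, M., R. Iijima and Y. Ishii (2023): ``Learning Efficiency of Multiagent Information Structures,'' \emph{Journal of Political Economy}, 131, 3377--3414.
\item Kajii, A. and S. Morris (1997a): ``Common $p$-Belief: The General Case,'' \emph{Games and Economic Behavior}, 18, 73--82.
\item Kajii, A. and S. Morris (1997b): ``The Robustness of Equilibria to Incomplete Information,'' \emph{Econometrica}, 65, 1283--1309.
\item Monderer, D. and D. Samet (1989): ``Approximating Common Knowledge with Common Beliefs,'' \emph{Games and Economic Behavior}, 1, 170--190.
\item Morris, S., R. Rob and H. S. Shin (1995): ``$p$-Dominance and Belief Potential,'' \emph{Econometrica}, 63, 145--157.
\item Rospuskova, O., O. Tamuz and J. Zhang (2026): ``Local Global Games and Network Common Learning,'' arXiv:2607.28821.
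\item Rubinstein, A. (1989): ``The Electronic Mail Game: Strategic Behavior under `Almost Common Knowledge','' \emph{American Economic Review}, 79, 385--391.
\item Samet, D. (1998): ``Iterated Expectations and Common Priors,'' \emph{Games and Economic Behavior}, 24, 131--141.
\item Steiner, J. and C. Stewart (2011): ``Communication, Timing, and Common Learning,'' \emph{Journal of Economic Theory}, 146, 230--247.
\item Wang, F.-Y. (2014): ``Criteria of Spectral Gap for Markov Operators,'' \emph{Journal of Functional Analysis}, 266, 2137--2152.
\end{list}

\end{document}
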